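\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand\Tr{\mathop{\rm Tr}}

\begin{document}

\title[Strongly no-signalling correlations]
{Strongly no-signalling correlations:\\ short proofs of the representation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hoefer and Todorov that identifies strongly no-signalling
correlations with states on tensor products of operator systems. It works for any number of parties,
and needs neither operator system duality nor Boca's theorem. We also give direct proofs of
their tracial description of jointly synchronous correlations and of their comparison of game values.
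In the quantum commuting case, the original arguments pass through a lemma whose proof has a known gap.
We show that the lemma is false, and determine the tensor product that corresponds to each of the
two classes it was meant to identify.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{s_intro}

Since Tsirelson's problem was shown to be equivalent to the Connes Embedding Problem \cite{fritz, jnpp, oz},
it has become customary to describe the correlations available to non-communicating parties by
states on tensor products. For two parties, the no-signalling, quantum commuting and approximately quantum
correlations are the states on the maximal, commuting and minimal tensor products of two
finite dimensional operator systems \cite{pt, lmprsstw}.
Under synchronicity, the last two classes arise from traces \cite{psstw} and from
amenable traces \cite{kps}, respectively.

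Hoefer and Todorov \cite{ht} extended this picture to the strongly no-signalling (SNS) correlations,
which implement homomorphisms between non-local games.
Their representation theorem \cite[Theorem 7.11]{ht} identifies three types of SNS correlations
with the state spaces of three fourfold tensor products.
We take this as the main theorem of \cite{ht}, and our first aim is to simplify its proof.
We also reprove the two other principal results of that paper: the tracial description of
jointly synchronous correlations \cite[Theorem 8.3]{ht}, and the comparison of the values
of homomorphic games \cite[Theorem 6.12]{ht}.

The original proof of the representation theorem follows the bipartite one in \cite[Theorem 3.1]{lmprsstw}.
For the maximal tensor product, it uses the description of the dual of a coproduct \cite{fkpt} and the duality
between the maximal and the minimal tensor products \cite{fp}.
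For the commuting one, it develops a multivariate tensor theory and applies Boca's theorem \cite{boca}
to obtain an embedding into a maximal tensor product of C*-algebras \cite[Subsection 7.1]{ht}.
None of this is needed. Complete positivity of a map on the relevant operator systems can be tested on
their generators (Lemma \ref{l_gen}). Applied to one tensor factor at a time, this fact settles the maximal case.
In the other two cases, the positive cone is defined by the very operator models one is looking for,
and the Hahn--Banach theorem does the rest.

One definition needs care. The quantum commuting parts of all three theorems are derived in \cite{ht} through
\cite[Lemma 5.8]{ht}, which asserts that a correlation given by two commuting \emph{dilatable} operator
matrices is also given by four commuting families of measurements.
A gap in its proof was found by A.~Chatzinikolaou; this is recorded in the acknowledgements of \cite{hoefer},
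together with the resulting need to change the definition.
We show that the gap cannot be filled: with the original definition,
Lemma 5.8, Theorem 7.11 (ii) and Theorem 8.3 (ii) of \cite{ht} are false.
We therefore define the quantum commuting type by four commuting families, which is the form in which the proofs
in \cite{ht} use it. With this correction, and no other change in the hypotheses, we prove all three theorems in full.
We also give the correct representation theorem for the original, larger, class.
Whether the comparison of quantum commuting values extends to that class is not decided here.

The paper is organised as follows. Section \ref{s_setup} contains the definitions.
The representation theorem is proved in Section \ref{s_rep}, as Theorem \ref{th_main}.
In Section \ref{s_syn} we treat jointly synchronous correlations. The basic computation there is that of
\cite{psstw}; carried out on all bounded operators, it yields a hypertrace at once, and so
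we avoid the opposite algebras and Kirchberg's characterisation of amenability used in \cite{kps, ht}.
Section \ref{s_values} concerns game values; here the idea is that of \cite{ht}, and we only
reduce the separate verifications to a single closure lemma.
Section \ref{s_dil}, on which the earlier sections do not depend, deals with the original definition.

\smallskip

All input and output sets are finite and non-empty, and $[k] = \{1,\dots,k\}$.
We write $\cl B(H)$ for the bounded operators on a Hilbert space $H$,
and $\phi^{(n)}$ for the entrywise application of a map $\phi$ to $n\times n$ matrices.
A \emph{POVM} is a finite family of positive operators with sum $I$, and a \emph{PVM} is a POVM
consisting of projections. We abbreviate \lq\lq unital completely positive'' to \emph{u.c.p.},
and \emph{trace} means tracial state.
The theorems of Arveson and Stinespring are used in the following combined form \cite{Pa}:
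a u.c.p.\ map from an operator system in $\cl B(L)$ to $\cl B(H)$ is the restriction of
$V^*\pi(\cdot)V$, for a unital *-representation $\pi$ of $\cl B(L)$ and an isometry $V$.
Before Section \ref{s_dil} we need only the case $H = \bb{C}$, that is, the extension of states
followed by the GNS construction.


\section{General setup}\label{s_setup}

\subsection{Correlations}

Consider $k$ parties, the $j$-th having input set $X^{(j)}$ and output set $A^{(j)}$.
We write $x = (x_1,\dots,x_k)$ and $a = (a_1,\dots,a_k)$ for tuples of inputs and outputs.

\begin{definition}\label{d_types}
A \emph{no-signalling correlation} is a family of probability distributions $\Gamma(\cdot|x)$ such that,
for each $j\in [k]$,
\begin{equation}\label{eq_ns}
\sum_{a_j}\Gamma(a|x) \ \mbox{ does not depend on } x_j.
\end{equation}
It is called
\begin{itemize}
\item[(i)] \emph{quantum commuting} if
\begin{equation}\label{eq_model}
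\Gamma(a|x) = \langle E^1_{x_1,a_1}\cdots E^k_{x_k,a_k}\xi,\xi\rangle
\end{equation}
for a unit vector $\xi\in H$ and POVM's $(E^j_{x_j,a_j})_{a_j}$ on $H$,
where operators of different parties commute;
\item[(ii)] \emph{quantum} if, moreover, $H = H_1\otimes\cdots\otimes H_k$ is finite dimensional and
party $j$ acts on $H_j$;
\item[(iii)] \emph{approximately quantum} if it is a limit of quantum correlations;
\item[(iv)] \emph{local} if it has the form (\ref{eq_model}) with all the operators commuting.
\end{itemize}
\end{definition}

These classes are denoted by $\cl C_{\rm ns}$, $\cl C_{\rm qc}$, $\cl C_{\rm q}$, $\cl C_{\rm qa}$ and $\cl C_{\rm loc}$.
As is well known (cf.\ \cite{fine}), $\cl C_{\rm loc}$ is the convex hull of the deterministic correlations.
Indeed, given (iv), assign the weight $\langle \prod_j\prod_{z\in X^{(j)}} E^j_{z,f_j(z)}\xi,\xi\rangle$ to the
tuple of functions $f_j : X^{(j)}\to A^{(j)}$; for the converse, use diagonal matrices.

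\begin{remark}\label{r_qa}
\rm
(i) If party $j$ acts on $H_j$ and $H = \otimes_j H_j$, then the correlation (\ref{eq_model}) lies in $\cl C_{\rm qa}$,
whatever the dimensions. Indeed, $\xi$ is a limit of unit vectors, each lying in a tensor product
of finite dimensional subspaces, and POVM's compress to POVM's.

(ii) The set $\cl C_{\rm q}$, and hence $\cl C_{\rm qa}$, is convex: given two models,
take direct sums of the POVM's and the vector $\sqrt{\lambda}\,\xi + \sqrt{1-\lambda}\,\xi'$ in $\otimes_j(H_j\oplus H_j')$.
\end{remark}

The \emph{SNS correlations} of \cite{ht} are, by definition, the no-signalling correlations of four parties
whose pairs of input and output sets are
$$(X_2,X_1), \ \ (Y_2,Y_1), \ \ (A_1,A_2), \ \ (B_1,B_2).$$
In this case we write $\cl C_{\rm st}$ for $\cl C_{\rm t}$.
The quantum and the local SNS correlations are presented in \cite[Definition 5.6]{ht} as
$\langle (M\otimes N)\xi,\xi\rangle$, where $M = V^*E^1E^3V$ and $N = W^*E^2E^4W$ for isometries $V$ and $W$,
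the POVM's being as in (ii) and (iv), respectively.
Replacing $\xi$ by $(V\otimes W)\xi$ gives (\ref{eq_model}).
Conversely, one can take $V$ and $W$ to be identities, using in the local case diagonal matrices and the vector
$\sum_i\sqrt{\lambda_i}\,e_i\otimes e_i$, where the $\lambda_i$ are the weights above.
Thus $\cl C_{\rm sns}$, $\cl C_{\rm sqa}$, $\cl C_{\rm sq}$ and $\cl C_{\rm sloc}$ have the same meaning as in \cite{ht},
while $\cl C_{\rm sqc}$ is the corrected class discussed in the Introduction.

\subsection{Operator systems}

Let $\cl A_{X,A}$ be the universal unital C*-algebra generated by PVM's $(e_{x,a})_{a\in A}$, $x\in X$,
and let $\cl S_{X,A}$ be the span of these generators.
We recall three tensor products of operator systems $\cl S_1,\dots,\cl S_k$ \cite{kptt, ht}.

\begin{itemize}
\item[(i)]
The \emph{maximal} tensor product is obtained by iterating the bivariate one.
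The cones of $\cl R\otimes_{\max}\cl S$ are the Archimedeanisation of the sets of elements
$\alpha(P\otimes Q)\alpha^*$, where $P\in M_l(\cl R)^+$, $Q\in M_m(\cl S)^+$ and $\alpha$ is a scalar matrix.
Hence a linear map $\phi : \cl R\otimes_{\max}\cl S\to M_n$ is completely positive as soon as
$\phi^{(lm)}(P\otimes Q)\geq 0$ for all such $P$ and $Q$.

\item[(ii)]
Call maps $\phi_j : \cl S_j\to \cl B(H)$, $j\in [k]$, \emph{commuting} if their ranges commute pairwise, and let
$\prod_j\phi_j$ send $u_1\otimes\cdots\otimes u_k$ to $\phi_1(u_1)\cdots\phi_k(u_k)$.
An $n\times n$ matrix $u$ over the \emph{commuting} tensor product
$\cl S_1\otimes_{\rm c}\cdots\otimes_{\rm c}\cl S_k$ (written without brackets) is positive if
$(\prod_j\phi_j)^{(n)}(u)\geq 0$ for all commuting completely positive maps $\phi_j$.

\item[(iii)]
If $\cl S_j\subseteq \cl B(H_j)$, the \emph{minimal} tensor product is the subspace
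$\otimes_j\cl S_j$ of $\cl B(\otimes_j H_j)$. Tensor products of u.c.p.\ maps are u.c.p.\ on it
\cite[Theorem 4.6]{kptt}.
\end{itemize}
In each of the three, elementary tensors of positive elements are positive.


\section{Representations of correlations}\label{s_rep}

We use the standard way of making a map unital (as in the proof of \cite[Theorem 7.10]{ht}).
Let $\phi : \cl S\to \cl B(H)$ be linear with $\phi(1)\geq 0$, and fix a state $f$ of $\cl S$. For $\epsilon > 0$, set
$$T_\epsilon = \phi(1) + \epsilon I, \ \ \ \
\phi_\epsilon(u) = T_\epsilon^{-1/2}\left(\phi(u) + \epsilon f(u)I\right)T_\epsilon^{-1/2}.$$
Then $\phi_\epsilon$ is unital, its range lies in the C*-algebra generated by $\phi(\cl S)$ and $I$, and
$T_\epsilon^{1/2}\phi_\epsilon(u)T_\epsilon^{1/2}\to\phi(u)$ as $\epsilon\to 0$.

The first lemma is a familiar form of Naimark's dilation theorem. The second is a multivariate
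analogue of a description from \cite[Section 6]{kptt}.

\begin{lemma}\label{l_gen}
A linear map $\phi : \cl S_{X,A}\to \cl B(H)$ with $\phi(e_{x,a})\geq 0$ for all $x$ and $a$ is completely positive.
Every family of POVM's $(E_{x,a})_{a\in A}$, $x\in X$, arises from such a map as $E_{x,a} = \phi(e_{x,a})$.
\end{lemma}

\begin{proof}
Given the POVM's, let $V_x : H\to H^A$ be the isometry with entries $E_{x,a}^{1/2}$.
Fix a PVM $(R_a)_{a\in A}$ of coordinate projections on $H\oplus H^A$, with $R_a$ containing the $a$-th summand of $H^A$. The operators
$$U_x = \begin{pmatrix} 0 & V_x^*\\ V_x & I - V_xV_x^*\end{pmatrix}$$
are selfadjoint unitaries, so $e_{x,a}\mapsto U_xR_aU_x$ defines a *-representation of $\cl A_{X,A}$.
Its compression to the first summand $H$ is a u.c.p.\ map sending $e_{x,a}$ to $E_{x,a}$.
This proves the second claim, and the first one for unital $\phi$.
In general, it shows that every $\phi_\epsilon$ is completely positive, and hence so is $\phi$.
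\end{proof}

\begin{lemma}\label{l_c}
Let $\cl S = \cl S_1\otimes_{\rm c}\cdots\otimes_{\rm c}\cl S_k$, where the $\cl S_j$ are operator systems.
A map $\gamma : \cl S\to \cl B(H)$ is u.c.p.\ if and only if $\gamma = V^*(\prod_j\psi_j)(\cdot)V$ for
an isometry $V$ and commuting u.c.p.\ maps $\psi_j$.
\end{lemma}

\begin{proof}
Such maps are u.c.p.\ by the definition of $\cl S$. Conversely, if $u\in M_n(\cl S)$ is not positive, then
$(\prod_j\phi_j)^{(n)}(u)$ is not positive for some commuting completely positive maps $\phi_j$.
The same then holds for the commuting u.c.p.\ maps $(\phi_j)_\epsilon$, if $\epsilon$ is small.
Taking the direct sum over all such $u$, we obtain commuting u.c.p.\ maps $\Phi_j : \cl S_j\to\cl B(L)$
whose product $\Phi$ has the property that $\Phi^{(n)}(u)\geq 0$ implies $u\geq 0$.
So, for a u.c.p.\ map $\gamma$, the assignment $\Phi(u)\mapsto\gamma(u)$ is well-defined and u.c.p.\ on $\Phi(\cl S)$.
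Write it as $V^*\pi(\cdot)V$ and set $\psi_j = \pi\circ\Phi_j$.
\end{proof}

From now on, $\cl S_j = \cl S_{X^{(j)},A^{(j)}}$. For a linear functional $s$ on $\otimes_j\cl S_j$, let
$$\Gamma_s(a|x) = s(e_{x_1,a_1}\otimes\cdots\otimes e_{x_k,a_k}).$$
The case $k = 4$ of the next statement is \cite[Theorem 7.11]{ht}.

\begin{theorem}\label{th_main}
The correspondence $s\mapsto\Gamma_s$ is an affine bijection between
\begin{itemize}
\item[(i)] the states of $\cl S_1\otimes_{\max}\cdots\otimes_{\max}\cl S_k$ and $\cl C_{\rm ns}$;
\item[(ii)] the states of $\cl S_1\otimes_{\rm c}\cdots\otimes_{\rm c}\cl S_k$ and $\cl C_{\rm qc}$;
\item[(iii)] the states of $\cl S_1\otimes_{\min}\cdots\otimes_{\min}\cl S_k$ and $\cl C_{\rm qa}$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $a_0\in A$. Evaluating the characters $e_{x,a}\mapsto\delta_{a,f(x)}$, where $f : X\to A$ differs from $a_0$ at
no more than one point, shows that $1$ and the $e_{x,a}$ with $a\neq a_0$ form a basis of $\cl S_{X,A}$.
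Thus all linear relations among the generators follow from $\sum_a e_{x,a} = \sum_a e_{x',a}$.
Consequently, $s\mapsto\Gamma_s$ is a linear bijection from the dual of $\otimes_j\cl S_j$ onto the
arrays satisfying (\ref{eq_ns}), and $s(1) = \sum_a\Gamma_s(a|x)$.
In particular, states of any of the three tensor products are sent into $\cl C_{\rm ns}$.

\smallskip

(i) It suffices to show that a linear map $\phi : \cl S_1\otimes_{\max}\cdots\otimes_{\max}\cl S_k\to M_n$, which is
positive on the elementary tensors of generators, is completely positive.
For $k = 1$, this is Lemma \ref{l_gen}.
For $k > 1$, let $\cl R$ be the product of the first $k-1$ factors and let $P\in M_l(\cl R)^+$.
By induction, $\phi(\cdot\otimes e)$ is completely positive for each generator $e$ of $\cl S_k$.
So the map $u\mapsto\phi^{(l)}(P\otimes u)$ is positive on the generators of $\cl S_k$ and,
by Lemma \ref{l_gen}, completely positive.
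Hence $\phi^{(lm)}(P\otimes Q)\geq 0$ for all $Q\in M_m(\cl S_k)^+$, as required.

\smallskip

(ii) By Lemma \ref{l_c} with $H = \bb{C}$, the states are the functionals
$\langle(\prod_j\psi_j)(\cdot)\xi,\xi\rangle$, where $\xi$ is a unit vector and the $\psi_j$ are commuting u.c.p.\ maps.
By Lemma \ref{l_gen}, these correspond exactly to the models (\ref{eq_model}).

\smallskip

(iii) Let $K = \{s : \Gamma_s\in\cl C_{\rm qa}\}$, a closed convex set of unital hermitian functionals.
If $\Gamma_s\in\cl C_{\rm q}$ then, by Lemma \ref{l_gen}, $s$ is a tensor product of u.c.p.\ maps followed by a vector state.
Hence $K$ consists of states.
If some state $s$ lay outside $K$, the Hahn--Banach theorem would give a hermitian element $u$ with
$s(u) < 0\leq s'(u)$ for all $s'\in K$.
But, realising $\cl S_j$ in $\cl B(H_j)$, we see from Remark \ref{r_qa} (i) that $K$ contains all vector states of $\otimes_j H_j$.
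Thus $u\geq 0$, a contradiction.
\end{proof}

\begin{remark}\label{r_pvm}
\rm
The matrices $U_xR_aU_x$ in Lemma \ref{l_gen} have entries in the C*-algebra generated by the $E_{x,a}$.
Applying this dilation to one party at a time, and ampliating the operators of the others,
we can thus make all POVM's in (\ref{eq_model}) projective.
So $\cl C_{\rm sqc}$ is precisely the class described in the conclusion of \cite[Lemma 5.8]{ht}.
\end{remark}


\section{Jointly synchronous correlations}\label{s_syn}

Let $k = 4$. Suppose that parties $1$ and $2$ have input and output sets $(X,A)$, and that parties $3$ and $4$
have $(Y,B)$; in \cite{ht} these pairs are $(X_2,X_1)$ and $(A_1,A_2)$.
An SNS correlation $\Gamma$ is \emph{jointly synchronous} if $\Gamma(a,a',b,b'|x,x',y,y')$ vanishes
whenever $x = x'$ and $a\neq a'$, and whenever $y = y'$ and $b\neq b'$.
For $v = (x,y)$ and $w = (a,b)$, put $g_{v,w} = e_{x,a}\otimes e_{y,b}$; define $v'$ and $w'$ similarly.
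For a linear functional $\mathsf{T}$ on $\cl A_{X,A}\otimes\cl A_{Y,B}$, let
$$\Gamma_{\mathsf{T}}(a,a',b,b'|x,x',y,y') = \mathsf{T}(g_{v,w}\,g_{v',w'}).$$

A trace on a unital C*-algebra $\frak{A}\subseteq\cl B(H)$ is \emph{amenable} if it extends to a
\emph{hypertrace}, that is, a state $\varphi$ of $\cl B(H)$ with $\varphi(Su) = \varphi(uS)$ for all
$S\in\cl B(H)$ and $u\in\frak{A}$. The choice of faithful representation is immaterial \cite[Section 6.2]{bo}.
We will use the Powers--St{\o}rmer inequality \cite{ps}:
$\|\rho^{1/2}-\sigma^{1/2}\|_2^2\leq\|\rho-\sigma\|_1$ for positive trace class operators $\rho$ and $\sigma$.
The next computation comes from \cite[Theorem 5.5]{psstw}.

\begin{lemma}\label{l_syn}
Let $(G_w)_w$ and $(G'_w)_w$ be mutually commuting POVM's, and let $\xi$ be a vector with
$\langle G_wG'_{w'}\xi,\xi\rangle = 0$ for $w\neq w'$. Then $G_w\xi = G'_w\xi = G_w^2\xi$, and
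$\langle TG_w\xi,\xi\rangle = \langle G_wT\xi,\xi\rangle$ whenever $T$ commutes with $G'_w$.
\end{lemma}

\begin{proof}
For $w\neq w'$, the positive operator $G_wG'_{w'}$ annihilates $\xi$.
Hence $G_w\xi = G_wG'_w\xi = G'_w\xi$, and so $G_w^2\xi = G_wG'_w\xi = G_w\xi$. Finally,
$$\langle TG_w\xi,\xi\rangle = \langle TG'_w\xi,\xi\rangle = \langle T\xi,G'_w\xi\rangle = \langle G_wT\xi,\xi\rangle. \qedhere$$
\end{proof}

\begin{theorem}[{\cite[Theorem 8.3]{ht}}]\label{th_syn}
With the above notation:
\begin{itemize}
\item[(i)] for every trace $\mathsf{T}$ on $\cl A_{X,A}\otimes_{\max}\cl A_{Y,B}$, the array $\Gamma_{\mathsf{T}}$
is a jointly synchronous element of $\cl C_{\rm sqc}$;
\item[(ii)] every jointly synchronous element of $\cl C_{\rm sqc}$ arises in this way;
\item[(iii)] a jointly synchronous SNS correlation lies in $\cl C_{\rm sqa}$ if and only if it equals
$\Gamma_{\mathsf{T}}$ for an amenable trace $\mathsf{T}$ on $\cl A_{X,A}\otimes_{\min}\cl A_{Y,B}$.
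\end{itemize}
\end{theorem}

\begin{proof}
(i) On the GNS space of $\mathsf{T}$, let parties $1$ and $2$ multiply by $e_{x,a}\otimes 1$ on the left and on the right,
respectively, and let parties $3$ and $4$ do the same with $1\otimes e_{y,b}$.
As $\mathsf{T}$ is a trace, these are four commuting families of PVM's, and with the vector $1$ they give $\Gamma_{\mathsf{T}}$.
Joint synchronicity holds because distinct members of a PVM are orthogonal.

\smallskip

(ii) Write $\Gamma$ as in (\ref{eq_model}). For each $v$, Lemma \ref{l_syn} applies to
$G_{v,w} = E^1_{x,a}E^3_{y,b}$ and $G'_{v,w} = E^2_{x,a}E^4_{y,b}$.
It shows that $\tau = \langle\,\cdot\,\xi,\xi\rangle$ is a trace on the C*-algebra $\cl G$ generated by the $G_{v,w}$.
Thus $\cl J = \{T\in\cl G : T\xi = 0\}$ is a closed two-sided ideal and, again by the lemma,
$(G_{v,w})_w$ is a PVM modulo $\cl J$.
Modulo $\cl J$, its two marginals are therefore commuting PVM's with product $G_{v,w}$; one depends only on $x$, the other only on $y$.
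We obtain a unital *-homomorphism $\pi : \cl A_{X,A}\otimes_{\max}\cl A_{Y,B}\to\cl G/\cl J$ with $\pi(g_{v,w}) = G_{v,w} + \cl J$.
The trace $\mathsf{T} = \tau\circ\pi$ satisfies $\Gamma_{\mathsf{T}} = \Gamma$, since
\begin{equation}\label{eq_swap}
\langle G_{v,w}G_{v',w'}\xi,\xi\rangle = \langle G_{v,w}G'_{v',w'}\xi,\xi\rangle.
\end{equation}

(iii) Represent $\cl A_{X,A}$ and $\cl A_{Y,B}$ faithfully on $H_1$ and $H_2$, so that their minimal tensor product $\frak{A}$
acts on $H = H_1\otimes H_2$.
Let $\Gamma\in\cl C_{\rm sqa}$ be jointly synchronous. By Theorem \ref{th_main} (iii), $\Gamma = \Gamma_s$ for a state $s$ of an
operator system in $\cl B(H\otimes H)$, with parties $1$ and $3$ acting on the first copy of $H$.
Write $s = \langle\pi(\cdot)\xi,\xi\rangle$ for a representation $\pi$ of $\cl B(H\otimes H)$.
Apply Lemma \ref{l_syn} to
$$G_{v,w} = \pi(g_{v,w}\otimes I), \ \ G'_{v,w} = \pi(I\otimes g_{v,w}), \ \ T = \pi(S\otimes I), \ \ \ S\in\cl B(H).$$
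Since the $g_{v,w}$ generate $\frak{A}$, it says that $\varphi(S) = \langle\pi(S\otimes I)\xi,\xi\rangle$ is a hypertrace.
By (\ref{eq_swap}), $\Gamma = \Gamma_{\mathsf{T}}$ for $\mathsf{T} = \varphi|_{\frak{A}}$.

For the converse we use Day's convexity argument, in the way introduced by Connes \cite{connes}.
Let $\varphi$ be a hypertrace extending $\mathsf{T}$. Let $g$ and $g'$ range over the finitely many $g_{v,w}$, and let $u_g$ be the unitary $2g - I$.
Since $\varphi$ is a weak* limit of density operators $\rho$, the convex set of tuples
$$\Big((u_g\rho u_g-\rho)_g, \ \big(\Tr(gg'\rho)-\mathsf{T}(gg')\big)_{g,g'}\Big)$$
has $0$ in its weak closure, the operator entries being taken in the trace class.
So the tuples tend to $0$ in norm along some sequence $(\rho_m)$.
By the Powers--St{\o}rmer inequality, the Hilbert--Schmidt unit vectors $\xi_m = \rho_m^{1/2}$
satisfy $\|\xi_mg'-g'\xi_m\|_2\to 0$. Hence
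$$\lim_m\,\langle g\xi_mg',\xi_m\rangle = \lim_m\,\Tr(gg'\rho_m) = \mathsf{T}(gg').$$
The Hilbert--Schmidt class of $H$ is $H_1\otimes H_2\otimes\overline{H}_1\otimes\overline{H}_2$, and the left and right
multiplications by $e_{x,a}\otimes 1$ and $1\otimes e_{y,b}$ act on its four separate factors.
By Remark \ref{r_qa} (i), $\Gamma_{\mathsf{T}}\in\cl C_{\rm sqa}$.
\end{proof}


\section{Values of non-local games}\label{s_values}

Fix ${\rm t}\in\{{\rm loc},{\rm q},{\rm qa},{\rm qc},{\rm ns}\}$.
Two parties of a correlation can be merged \emph{in parallel}, by regarding their pair of inputs as one input and their pair of
outputs as one output. If the output set of the first is the input set of the second, they can also be merged \emph{in series},
by passing to $\sum_b\Gamma(b,c,\ldots|x,b,\ldots)$; the new party has input $x$ and output $c$.

\begin{lemma}\label{l_wire}
The type ${\rm t}$ is preserved by tensor products (the parties of the two factors being kept distinct)
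and by both kinds of merging.
\end{lemma}

\begin{proof}
For ${\rm t} = {\rm ns}$, only condition (\ref{eq_ns}) for a party merged in series needs comment.
Summing over $c$ removes the dependence on the input $b$, and then summing over the output $b$ removes the dependence on $x$.
What remains is the marginal distribution of the other parties.
For ${\rm t} = {\rm loc},{\rm q},{\rm qc}$, take the tensor product of the models, and give a merged party the POVM's
$(E^1_{x,a}E^2_{y,b})_{a,b}$ or $(\sum_bE^1_{x,b}E^2_{b,c})_c$.
The case ${\rm t} = {\rm qa}$ follows by continuity.
\end{proof}

For $i = 1,2$, let $V_i = X_i\times Y_i$ and $W_i = A_i\times B_i$, and let $E_i\subseteq V_i\times W_i$ be a
\emph{non-local game}, identified with its set of winning pairs.
The \emph{value} and the \emph{asymptotic value} of a game $E$, whose questions have distribution $\pi$, are
$$\omega_{\rm t}(E,\pi) = \sup_{\cl E\in\cl C_{\rm t}}\sum_{(v,w)\in E}\pi(v)\cl E(w|v), \ \ \
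\bar{\omega}_{\rm t}(E,\pi) = \limsup_n\,\omega_{\rm t}(E^{\otimes n},\pi^{\otimes n})^{1/n}.$$
Here $\cl E$ is bipartite, and $E^{\otimes n}$ is won when each of $n$ copies of $E$ is won.

A correlation $\Gamma\in\cl C_{\rm st}$ is a \emph{${\rm t}$-homomorphism} from $E_1$ to $E_2$ if
$$\Gamma(v_1,w_2|v_2,w_1) > 0 \ \ \Longrightarrow \ \ \big((v_1,w_1)\in E_1 \Leftrightarrow (v_2,w_2)\in E_2\big).$$
Its marginal $\Gamma(v_1|v_2)$ sends a distribution $\pi$ on $V_2$ to a distribution $\Gamma\pi$ on $V_1$.
A \emph{${\rm t}$-isomorphism} is a ${\rm t}$-homomorphism that is a bicorrelation of type ${\rm t}$.
We need only the consequence that $\Gamma^*(v_2,w_1|v_1,w_2) := \Gamma(v_1,w_2|v_2,w_1)$ also lies in $\cl C_{\rm st}$.
For ${\rm t} = {\rm ns}$, this is the definition of a bicorrelation. For the other types, bicorrelations
(or their approximants) are built from matrices of operators whose rows and columns are POVM's, and it suffices to transpose these.

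\begin{theorem}[{\cite[Theorem 6.12]{ht}}]\label{th_val}
Let $\Gamma$ be a ${\rm t}$-homomorphism from $E_1$ to $E_2$, and let $\pi$ be a distribution on $V_2$.
\begin{itemize}
\item[(i)] We have $\omega_{\rm t}(E_1,\Gamma\pi)\leq\omega_{\rm t}(E_2,\pi)$ and
$\bar{\omega}_{\rm t}(E_1,\Gamma\pi)\leq\bar{\omega}_{\rm t}(E_2,\pi)$.
\item[(ii)] If $\Gamma$ is a ${\rm t}$-isomorphism and $\Gamma\pi = \Gamma^*\pi = \pi$, then both are equalities.
\end{itemize}
\end{theorem}

(The last bar in (i) is omitted, by a misprint, in the statement in \cite{ht}.)

\begin{proof}
(i) For a strategy $\cl E\in\cl C_{\rm t}$ of $E_1$, let
$$\Gamma[\cl E](w_2|v_2) = \sum_{v_1,w_1}\Gamma(v_1,w_2|v_2,w_1)\cl E(w_1|v_1).$$
This arises from $\Gamma\otimes\cl E$ by merging in series along $X_2\to X_1\to A_1\to A_2$ and
$Y_2\to Y_1\to B_1\to B_2$, so it lies in $\cl C_{\rm t}$.
The probability distribution $\pi(v_2)\Gamma(v_1,w_2|v_2,w_1)\cl E(w_1|v_1)$ has marginals
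$(\Gamma\pi)(v_1)\cl E(w_1|v_1)$ and $\pi(v_2)\Gamma[\cl E](w_2|v_2)$.
On its support, $E_1$ is won exactly when $E_2$ is.
So $\cl E$ and $\Gamma[\cl E]$ win with equal probability, which gives the first inequality.
Merging in parallel makes $\Gamma^{\otimes n}$ a ${\rm t}$-homomorphism from $E_1^{\otimes n}$ to $E_2^{\otimes n}$.
It sends $\pi^{\otimes n}$ to $(\Gamma\pi)^{\otimes n}$, and the second inequality follows.

(ii) Apply (i) to $\Gamma^*$, which is a ${\rm t}$-homomorphism from $E_2$ to $E_1$.
\end{proof}


\section{Dilatable operator matrices}\label{s_dil}

We turn to the original definition of the quantum commuting type.
A family $P = (P_{xx',aa'})$ of operators is \emph{dilatable} if $P_{xx',aa'} = V^*E_{x,a}F_{x',a'}V$ for an isometry $V$ and two
mutually commuting families of POVM's. Let $\widetilde{\cl C}_{\rm sqc}$ consist of the SNS correlations
\begin{equation}\label{eq_dil}
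\Gamma(a,a',b,b'|x,x',y,y') = \langle P_{xx',aa'}Q_{yy',bb'}\xi,\xi\rangle,
\end{equation}
where $\xi$ is a unit vector and $P$, $Q$ are dilatable, the entries of $P$ commuting with those of $Q$.
This is the class of \cite[Definition 5.6 (i)]{ht}; it clearly contains $\cl C_{\rm sqc}$.

\begin{proposition}\label{p_dil}
The correspondence $s\mapsto\Gamma_s$ is an affine bijection between the states of
$(\cl S_1\otimes_{\rm c}\cl S_2)\otimes_{\rm c}(\cl S_3\otimes_{\rm c}\cl S_4)$ and $\widetilde{\cl C}_{\rm sqc}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l_gen} and \ref{l_c}, the dilatable families $P$ are exactly the families
$(\gamma(e_{x,a}\otimes e_{x',a'}))$ with $\gamma$ u.c.p.\ on $\cl S_1\otimes_{\rm c}\cl S_2$, and similarly for $Q$.
Now apply Lemma \ref{l_c}, with $H = \bb{C}$, to the two bracketed systems.
\end{proof}

The following example adapts the phenomenon behind Haagerup's non-decomposable maps into free group factors
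\cite{haagerup}, using Voiculescu's semicircular operators \cite{vdn}.
We build two POVM's that do not commute, and hide their non-commuting parts in parities that
cannot be read with only two inputs.

\begin{theorem}\label{th_ex}
Let $X = Y = \{1,2,3\}^5$ and $A = B = \{\pm1\}^5$. There is a jointly synchronous $\Gamma\in\widetilde{\cl C}_{\rm sqc}$
that differs from $\Gamma_{\mathsf{T}}$ for every trace $\mathsf{T}$ on $\cl A_{X,A}\otimes_{\max}\cl A_{Y,B}$.
In particular, $\Gamma\notin\cl C_{\rm sqc}$, and $\Gamma$ arises from no state of
$\cl S_1\otimes_{\rm c}\cl S_2\otimes_{\rm c}\cl S_3\otimes_{\rm c}\cl S_4$.
\end{theorem}

\begin{proof}
\emph{The operators.}
Let $\Theta = \{\pm1\}^5$ and $n = |\Theta| = 32$. Let $(e_\theta)$ be the standard basis of $\bb{C}^\Theta$.
Using a Hadamard matrix, choose a real orthonormal basis $(h_\eta)_{\eta\in\Theta}$ with $\langle h_\eta,e_\theta\rangle = \pm n^{-1/2}$.
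Let $H = \oplus_{m\geq0}(\bb{C}^\Theta)^{\otimes m}$ be the full Fock space, $\xi$ its vacuum vector, and $p$ the projection onto $\bb{C}\xi$.
Let $l_\theta$ be tensoring by $e_\theta$ on the left, and $r_\eta$ tensoring by $h_\eta$ on the right. Then
$$\sum_\theta l_\theta l_\theta^* = \sum_\eta r_\eta r_\eta^* = I-p, \ \ \ [l_\theta,r_\eta] = 0, \ \ \
[l_\theta^*,r_\eta] = \langle h_\eta,e_\theta\rangle p.$$
As the inner products are real, $L_\theta = (l_\theta+l_\theta^*)/(2\sqrt{n})$ commutes with
$R_\eta = (r_\eta+r_\eta^*)/(2\sqrt{n})$. Moreover,
\begin{equation}\label{eq_big}
\sum_{\theta,\eta}|\langle L_\theta R_\eta\xi,\xi\rangle| = n^2\cdot\frac{n^{-1/2}}{4n} = \sqrt{2}.
\end{equation}

\emph{The correlation.}
Let $\Omega$ be the set of $5\times3$ matrices $\nu$ with entries $\pm1$.
Define $\theta(\nu)\in\Theta$, $\sigma(\nu)\in\{\pm1\}$ and, for $x\in X$, the element $\nu_x\in A$, by
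$$\theta(\nu) = (\nu_{j,1}\nu_{j,2}\nu_{j,3})_j, \ \ \ \sigma(\nu) = \prod_j\nu_{j,3}, \ \ \ \nu_x = (\nu_{j,x_j})_j.$$
Each fibre $\Omega_\theta = \{\nu : \theta(\nu) = \theta\}$ has $n^2$ elements, and $\sigma$ sums to zero over it.
For $\nu\in\Omega_\theta$, let
$$\mu(\nu) = \frac{1}{2n^2}\left[\Big(l_\theta+\frac{\sigma(\nu)}{\sqrt{n}}I\Big)\Big(l_\theta+\frac{\sigma(\nu)}{\sqrt{n}}I\Big)^*+\frac{p}{n}\right]
= \frac{D_\theta+\sigma(\nu)L_\theta}{n^2},$$
where $D_\theta = \frac12\big(l_\theta l_\theta^*+\frac1n(I+p)\big)$.
Since $\sum_\theta D_\theta = I$, the family $\mu$ is a POVM. Set
$$P_{xx',aa'} = \sum\{\mu(\nu) : \nu_x = a, \ \nu_{x'} = a'\}.$$
Dilating $\mu$ to a PVM shows that $P$ is dilatable.
The conditions $\nu_x = a$, $\nu_{x'} = a'$ leave an entry free in each row, so they hold for equally many points of every fibre.
The terms $D_\theta$ therefore add up to a multiple of $I$, and the entries of $P$ lie in the span of $I$ and the $L_\theta$.
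Define $Q$ in the same way from the $r_\eta$. Its entries commute with those of $P$, and
(\ref{eq_dil}) defines a jointly synchronous $\Gamma\in\widetilde{\cl C}_{\rm sqc}$.

We can recover $L_\theta$ linearly from $P$.
Let $z = (2,\dots,2)\in X$ and, for $J\subseteq[5]$, let $x^J\in X$ equal $1$ on $J$ and $3$ elsewhere.
For an array $K = (K_{xx',aa'})$, put
$$\Lambda_\theta(K) = \frac{1}{2^5}\sum_{J\subseteq[5]}\,\sum_{a,a'}\Big(\prod_{j\in[5]}a_j\Big)\Big(\prod_{j\in J}\theta_ja'_j\Big)K_{x^Jz,aa'}.$$
For the array $(\delta_{a,\nu_x}\delta_{a',\nu_{x'}})$, this equals
$\prod_j\frac12(\nu_{j,3}+\theta_j\nu_{j,1}\nu_{j,2})$, which is $\sigma(\nu)$ if $\nu\in\Omega_\theta$ and $0$ otherwise.
Hence $\Lambda_\theta(P) = \sum_{\nu\in\Omega_\theta}\sigma(\nu)\mu(\nu) = L_\theta$, and likewise $\Lambda_\eta(Q) = R_\eta$.

\smallskip

\emph{The bound for traces.}
Suppose that $\Gamma = \Gamma_{\mathsf{T}}$. We work in the von Neumann algebra generated by the GNS representation of $\mathsf{T}$,
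with its faithful trace $\tau$. Consider the selfadjoint unitaries $u^x_j = \sum_aa_je_{x,a}\otimes1$.
If $x_j = x'_j$ then $\sum_{a,a'}a_ja'_jP_{xx',aa'} = I$, so $\tau(u^x_ju^{x'}_j) = 1$ and $u^x_j = u^{x'}_j$.
We may thus write $u^x_j = u_{j,x_j}$. If $i\neq j$, then $u_{i,r}$ and $u_{j,r'}$ come from a single PVM, and so they commute.
The second tensor factor gives, in the same way, elements $u_{j,r}$ for $j = 6,\dots,10$.
The ten von Neumann algebras $\cl M_j$ generated by $u_{j,1},u_{j,2},u_{j,3}$ commute with each other.
Applying $\Lambda_\theta$ and $\Lambda_\eta$ to the two groups of variables in $\Gamma = \Gamma_{\mathsf{T}}$,
and writing $\zeta = (\theta,\eta)\in\{\pm1\}^{10}$, we get
\begin{equation}\label{eq_prod}
\langle L_\theta R_\eta\xi,\xi\rangle = \tau\Big(\prod_{j=1}^{10}\frac{u_{j,3}+\zeta_ju_{j,1}u_{j,2}}{2}\Big).
\end{equation}
The centre-valued trace $Z_j$ of $\cl M_j$ is unital, positive and tracial, and $Z_j(m)$ lies in the norm closed convex hull of the
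unitary conjugates of $m$ in $\cl M_j$ \cite[Sections 8.2 and 8.3]{kr}.
Conjugating the $j$-th factor in (\ref{eq_prod}) by a unitary of $\cl M_j$ does not change the trace of the product.
We may therefore apply $Z_j$ to that factor, for each $j$ in turn.
The elements $\alpha_j = Z_j(u_{j,3})$ and $\beta_j = Z_j(u_{j,1}u_{j,2}) = Z_j(u_{j,2}u_{j,1})$ are
selfadjoint contractions, all commuting with each other. Thus
$$\sum_{\theta,\eta}|\langle L_\theta R_\eta\xi,\xi\rangle|
\leq\tau\Big(\prod_{j=1}^{10}\frac{|\alpha_j+\beta_j|+|\alpha_j-\beta_j|}{2}\Big)\leq1,$$
because $|\alpha+\beta|+|\alpha-\beta| = 2\max\{|\alpha|,|\beta|\}$ for real $\alpha$ and $\beta$.
This contradicts (\ref{eq_big}). The last assertions follow from Theorems \ref{th_syn} (ii) and \ref{th_main} (ii).
\end{proof}

\begin{remark}\label{r_assoc}
\rm
The example also shows that the bivariate commuting tensor product is not associative (cf.\ \cite[Remark 3.6.2]{gms}).
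If it were, then by its symmetry and Proposition \ref{p_dil}, $\Gamma$ would arise from a state of
$(\cl S_1\otimes_{\rm c}\cl S_3)\otimes_{\rm c}(\cl S_2\otimes_{\rm c}\cl S_4)$.
Lemma \ref{l_c} would give commuting u.c.p.\ maps $\gamma$ and $\gamma'$ on the two brackets.
The proof of Theorem \ref{th_syn} (ii), with $G_{v,w} = \gamma(g_{v,w})$ and $G'_{v,w} = \gamma'(g_{v,w})$,
would then produce a trace $\mathsf{T}$ with $\Gamma = \Gamma_{\mathsf{T}}$.
\end{remark}


\end{document}
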